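\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Recursive Bethe transform and exponential fast-forwarding\\ of the Gaudin--Yang gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bethe ansatz diagonalizes the gas of $N$ particles on a line with repulsive contact interaction, but its wave functions are sums of $N!$ terms. We factorize the eigenfunction transform into operators that absorb one particle at a time, and show that each factor has a quantum circuit of polynomial size. It follows that the evolution for time $t$ can be implemented with error $\varepsilon$ by a number of gates polynomial in $N$, $\log t$, $\log(1/\varepsilon)$ and the number of qubits per coordinate. This holds for any statistics and any number of spin components.
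\end{abstract}

\section{Introduction}

The Bethe ansatz reduces a many-body problem to two-body scattering. Its basic example in the continuum is the gas with contact interaction,
\begin{equation}\label{H}
H=-\sum_{a=1}^N\frac{\partial^2}{\partial x_a^2}+2c\sum_{a<b}\delta(x_a-x_b).
\end{equation}
Lieb and Liniger solved this model for bosons~\cite{LL}. The solution for particles with internal states is due to McGuire, Gaudin and Yang~\cite{McGuire,Gaudin,Yang}, and is one of the origins of the Yang--Baxter equation. The model describes cold atoms in narrow waveguides; see Ref.~\cite{GBL} for a review.

An exact solution need not give an efficient algorithm, even on a quantum computer. General methods for simulating $e^{-itH}$ have a cost at least linear in $t$, and for a Hamiltonian given as a black box this is unavoidable~\cite{BACS}. A Hamiltonian is said to be exponentially fast-forwarded if the cost is polynomial in $\log t$ and in the size of the system. Atia and Aharonov showed that this property is equivalent to an exponentially precise measurement of the energy~\cite{AA}. The standard examples are commuting and quadratic Hamiltonians and Hamiltonians with small invariant blocks~\cite{AA,GSS}. For recent results on oscillators and fermion--boson couplings see Refs.~\cite{Hermite,Apel}.

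Verstraete, Cirac and Latorre gave a diagonalizing circuit for the XY chain and proposed to look for an analogue for models solved by the Bethe ansatz~\cite{VCL}. Several circuits for individual Bethe states of the XXZ chain have been published since~\cite{VanDyke,LON,Sopena,RN}. For general states, either their size or their inverse success probability grows at least exponentially with the number of particles. An adiabatic method, supported numerically in the interacting case, was studied in Ref.~\cite{Lutz}. For the gas~(\ref{H}), the scattering of widely separated wave packets is a short circuit of partial swaps, whose computational power was analysed in Ref.~\cite{ABKM}. That description does not apply when the particles overlap.

Here we settle the problem for the Hamiltonian~(\ref{H}) on the line with $c>0$. We construct circuits of polynomial size for its full eigenfunction transform and for $e^{-itH}$, with $t$ exponentially large and the error exponentially small. The initial state is an arbitrary function on an exponentially large and exponentially fine grid. No assumption is made on its density or its entanglement. We know of no earlier method for this model whose cost is polynomial in both $N$ and $\log t$.

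The transform is written as a product of $N-1$ operators $\Lambda_m$. Products of raising operators are a standard way to represent eigenfunctions of the Toda chain and of noncompact magnets~\cite{KL,DM}, and the tower $S_1\subset S_2\subset\dots$ of symmetric groups underlies Beals' Fourier transform~\cite{Beals}. Each $\Lambda_m$ is implemented by oblivious amplitude amplification~\cite{BHMT,BCCKS}. This requires a test which recognizes the range of the preceding factors. Making the test by undoing those factors would lead to exponential cost. The main new ingredient is an operator inequality, Eq.~(\ref{gap}), which shows that the test can be made directly.

Section~\ref{sec:prelim} describes the model and the encoding of states, and states the result. In Sect.~\ref{sec:scalar} we prove the orthogonality and completeness relations in the form that we need. The operators $\Lambda_m$ and the main inequality are the subject of Sect.~\ref{sec:iter}. The circuits are assembled in Sect.~\ref{sec:circuit}, and Sect.~\ref{sec:summary} is a summary. The error estimates are given in two Appendices.

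\section{Preliminaries}\label{sec:prelim}

Throughout the paper $c>0$. We define $H$ as the self-adjoint operator on $L^2(\mathbb R^N)$ associated with the closed quadratic form
\begin{equation}\label{form}
q(\Psi)=\int|\nabla\Psi|^2\,d^Nx+2c\sum_{a<b}\int\delta(x_a-x_b)\,|\Psi|^2\,d^Nx,
\qquad \Psi\in H^1(\mathbb R^N).
\end{equation}
Thus the particles are distinguishable. This covers all other cases: for particles with spin the Hamiltonian is $H\otimes1$, and bosons, fermions and their mixtures correspond to invariant subspaces.

\subsection{Encoding of states}

A coordinate is stored in a register of $2n$ qubits. The basis vectors $\ket{x}$ are labelled by the points of the grid
\begin{equation}
x\in h\mathbb Z\cap[-2^{n-1},2^{n-1}),\qquad h=2^{-n}.
\end{equation}
Let $E_n$ be the isometry that sends $\ket x$ to the indicator function of $[x,x+h)$ multiplied by $h^{-1/2}$. We use the same symbol for $N$ registers. A function encoded on a grid $n_0$ is encoded exactly on any grid $n\ge n_0$: one extends the sign bit and appends low-order qubits in the state $(\ket0+\ket1)/\sqrt2$.

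Our result is the following.

\medskip\noindent\textbf{Theorem.}
{\it Let $N\ge2$ and $n_0\ge1$ be integers. Let $c>0$, $t$ and $\varepsilon\in(0,1)$ be rational numbers of total bit length $b$. A classical algorithm, running in time polynomial in $N$, $n_0$ and $b$, outputs an integer $n\ge n_0$ and a circuit $\mathcal C$ of one- and two-qubit gates such that
\begin{equation}\label{main}
\big\|(E_n\otimes1)\,\mathcal C\,(\phi\otimes\ket0)-(e^{-itH}E_{n_0}\phi)\otimes\ket0\big\|\le\varepsilon\|\phi\|
\end{equation}
for every state $\phi$ of $N$ registers of $2n_0$ qubits. The same holds with $e^{-itH}$ replaced by the Bethe transform $\mathcal B$ of Eq.~(\ref{B}), which diagonalizes $H$.}
\medskip

Here $\ket0$ denotes the state of the ancillas. Since~(\ref{main}) is a bound in operator norm, it remains valid when $\phi$ is entangled with spin registers.

\subsection{$\mathcal R$-matrix and exchange operators}

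It is convenient to order the coordinates and keep the labels of the particles separately. Let $\mathbb V$ be the space with orthonormal basis $\ket{a_1\ldots a_N}$, where $(a_1,\dots,a_N)$ runs over the permutations of $(1,\dots,N)$. Let $\sigma_i$ interchange $a_i$ and $a_{i+1}$. We put $\mathbb H=L^2(\mathbb R^N,\mathbb V)$ and
\begin{equation}
C_m=\{y\in\mathbb R^N:\ y_1<\dots<y_m\},\qquad 1\le m\le N.
\end{equation}
Multiplication by the indicator function of $C_m$ is denoted by $P_m$, and $P=P_N$. The sorting map
\begin{equation}\label{sort}
(\Sigma\Psi)(y)=\sum_{a}\Psi(x)\big|_{x_{a_j}=y_j}\,\ket{a_1\ldots a_N},\qquad y\in C_N,
\end{equation}
extended by zero outside $C_N$, is an isometry of $L^2(\mathbb R^N)$ onto $P\mathbb H$.

The Fourier transform $\mathcal F$ in one variable has the kernel $e^{-2\pi ipy}$. We write $\widehat\Phi=\mathcal F^{\otimes N}\Phi$ and call $k_j=2\pi p_j$ the rapidities. Yang's $\mathcal R$-matrix is
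\begin{equation}\label{R}
\mathcal R_i(u)=\frac{iu\,\sigma_i-c}{iu+c}=-\exp\Big(-i(1+\sigma_i)\arctan\frac uc\Big).
\end{equation}
It is unitary for real $u$ and satisfies~\cite{Yang}
\begin{equation}\label{YBE}
\mathcal R_i(u)\mathcal R_i(-u)=1,\qquad
\mathcal R_i(u)\mathcal R_{i+1}(u+v)\mathcal R_i(v)=\mathcal R_{i+1}(v)\mathcal R_i(u+v)\mathcal R_{i+1}(u).
\end{equation}
Let $s_i$ be the transposition of the $i$-th and $(i+1)$-th variables. It does not act on $\mathbb V$. The exchange operators are defined by
\begin{equation}\label{rho}
\widehat{\rho_i\Phi}(p)=\mathcal R_i(k_i-k_{i+1})\,\widehat\Phi(s_ip).
\end{equation}
By~(\ref{YBE}), the map $s_i\mapsto\rho_i$ extends to a unitary representation $\rho$ of $S_N$ on $\mathbb H$. It commutes with the Laplacian. The orthogonal projector onto the vectors invariant under $S_m=\langle s_1,\dots,s_{m-1}\rangle$ is
\begin{equation}
\Pi_m=\frac1{m!}\sum_{w\in S_m}\rho(w).
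\end{equation}

We also need $\rho$ in the coordinate representation. Let $e_j$ be the standard basis of $\mathbb R^N$ and $\alpha_i=e_i-e_{i+1}$. Put $(T_v\Phi)(y)=\Phi(y-v)$ and $(w\Phi)(y)=\Phi(w^{-1}y)$. Since $\mathcal R_i(u)=\sigma_i-(1+\sigma_i)\,c/(c+iu)$, we have
\begin{equation}\label{rhox}
\rho_i=\int_{[0,\infty)}\mu_i(da)\,T_{a\alpha_i}\,s_i,\qquad
\mu_i(da)=\sigma_i\,\delta_0(da)-c(1+\sigma_i)e^{-ca}\,da .
\end{equation}
The translations go in one direction only. This is where the sign of $c$ enters. For a reduced word $w=s_{i_1}\cdots s_{i_l}\in S_m$ we obtain
\begin{equation}\label{rhow}
\rho(w)=\int\mu_{i_1}(da_1)\cdots\mu_{i_l}(da_l)\;T_v\,w,\qquad
v=\sum_{j=1}^la_j\beta_j,\qquad \beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.
\end{equation}
The vectors $\beta_j$ list the inversions of $w^{-1}$. Each has the form $e_f-e_g$ with $f<g\le m$, while $w^{-1}\beta_j=e_{f'}-e_{g'}$ with $g'<f'\le m$. Consequently
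\begin{equation}\label{signs}
\beta_j\cdot y<0,\qquad \beta_j\cdot wy>0\quad\text{for }y\in C_m,
\qquad\text{and}\qquad \beta_j\cdot e_m\le0 .
\end{equation}

\section{Scalar products and completeness}\label{sec:scalar}

The Plancherel theory of the contact gas is classical; see Refs.~\cite{Gaudin71,Gutkin,HO}. We need it for every subgroup $S_m$, and we need orthogonality for each permutation separately. The required relations are
\begin{equation}\label{wander}
P_m\,\rho(w)\,P_m=0\qquad\text{for }w\in S_m,\ w\ne1,
\end{equation}
and
\begin{equation}\label{planch}
m!\,P_m\Pi_mP_m=P_m,\qquad m!\,\Pi_mP_m\Pi_m=\Pi_m .
\end{equation}
We give direct proofs.

\subsection{Orthogonality}

In view of~(\ref{rhow}), Eq.~(\ref{wander}) follows if the sets $wC_m+v$ and $C_m$ are disjoint for all $a_j\ge0$. Suppose that $y'=wy+v$ with $y,y'\in C_m$. By~(\ref{signs}),
\[
\beta_j\cdot v=\beta_j\cdot y'-\beta_j\cdot wy<0\qquad\text{for all }j.
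\]
Then $|v|^2=\sum_ja_j\,\beta_j\cdot v\le0$, so $v=0$. This contradicts $\beta_1\cdot v<0$ and proves~(\ref{wander}). Summing over $w$ gives the first relation in~(\ref{planch}).

\subsection{Completeness}

We now know that $\sqrt{m!}\,\Pi_mP_m$ is a partial isometry whose range lies in $\Ran\Pi_m$. The second relation in~(\ref{planch}) says that the range is all of $\Ran\Pi_m$. So we must show that $\Pi_m\Phi=\Phi$ and $P_m\Phi=0$ imply $\Phi=0$.

Let $\rho_i\Phi=\Phi$. For a point $z$ with $z_i=z_{i+1}$ put $f(\tau)=\Phi(z+\tau\alpha_i)$. We claim that, for almost all $z$ and $\tau$,
\begin{equation}\label{volterra}
f(\tau)=\sigma_if(-\tau)-c\int_{-\tau}^{\tau}f(\tau')\,d\tau' .
\end{equation}
The right-hand side is an integral-reflection operator of the type introduced by Gutkin and Sutherland~\cite{GS,Gutkin}. To derive~(\ref{volterra}), let $f_\pm=\frac12(1\pm\sigma_i)f$. Equation~(\ref{rhox}) shows that $f_-$ is odd and that
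\[
f_+(\tau)-f_+(-\tau)=g(\tau),\qquad g(\tau)=-2c\,e^{-c\tau}\int_{-\tau}^\infty e^{-c\tau'}f_+(\tau')\,d\tau'.
\]
The function $g$ is locally absolutely continuous and odd, and
\[
g'(\tau)=-cg(\tau)-2cf_+(-\tau)=-c\big(f_+(\tau)+f_+(-\tau)\big).
\]
Integrating from $0$ gives~(\ref{volterra}) for $f_+$. For the odd function $f_-$ it holds trivially.

Let $K_\lambda$ be the open ball $|y|<\lambda$. Suppose that $\Phi$ vanishes on $K_{\lambda_0}$ for some $\lambda_0\ge0$, and let $\lambda^2=\lambda_0^2+\eta^2$. We have $|z+\tau\alpha_i|^2=|z|^2+2\tau^2$. Hence on each line the shell $K_\lambda\setminus K_{\lambda_0}$ occupies a set of $\tau$ of measure at most $\sqrt2\,\eta$. Equation~(\ref{volterra}) and the Cauchy--Schwarz inequality give, for $i<m$,
\begin{equation}
\|\Phi-\sigma_is_i\Phi\|_{L^2(K_\lambda)}\le\sqrt2\,c\,\eta\,\|\Phi\|_{L^2(K_\lambda)} .
\end{equation}
The norms of $\Phi$ on $K_\lambda\cap wC_m$ and on $K_\lambda\cap s_iwC_m$ therefore differ by at most this amount. The function $\Phi$ vanishes on $C_m$, and each of the $m!$ chambers $wC_m$ is reached from $C_m$ in fewer than $m^2$ steps. Thus
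\[
\|\Phi\|_{L^2(K_\lambda)}\le\sqrt{2\,m!}\;m^2c\,\eta\,\|\Phi\|_{L^2(K_\lambda)} .
\]
For a small $\eta$, independent of $\lambda_0$, this forces $\Phi=0$ on $K_\lambda$. Starting from $\lambda_0=0$ and repeating, we obtain $\Phi=0$. This proves~(\ref{planch}).

\subsection{Diagonalization of the Hamiltonian}

By~(\ref{planch}), the operator $W=\sqrt{N!}\,\Pi_N\Sigma$ is unitary from $L^2(\mathbb R^N)$ onto $\Ran\Pi_N$. It intertwines $H$ with the free Hamiltonian:
\begin{equation}\label{intertwine}
WH=-\Delta\,W .
\end{equation}
Indeed, the functions $\Phi\in\Ran\Pi_N$ with $\widehat\Phi\in C_c^\infty$ form a core for $-\Delta$ on $\Ran\Pi_N$, because $\Pi_N$ commutes with $\Delta$ and preserves the condition $\widehat\Phi\in C_c^\infty$. Take such a $\Phi$. It is a Schwartz function, and Eq.~(\ref{volterra}) and its derivative at $\tau=0$ give
\begin{equation}\label{bc}
\Phi=\sigma_i\Phi,\qquad(1+\sigma_i)(\partial_i-\partial_{i+1})\Phi=-2c\,\Phi\qquad\text{at }y_i=y_{i+1}.
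\end{equation}
The first condition means that $\Sigma^\dagger\Phi$ is continuous across the hyperplanes $x_a=x_b$, so it belongs to $H^1(\mathbb R^N)$. Let $\Psi\in H^1(\mathbb R^N)$ and $\psi=\Sigma\Psi$. Each wall borders two chambers, so the sesquilinear version of~(\ref{form}) reads
\[
q(\Psi,\Sigma^\dagger\Phi)=\int_{C_N}\langle\nabla\psi,\nabla\Phi\rangle\,d^Ny+c\sum_{i=1}^{N-1}\int_{\partial_iC_N}\langle\psi,\Phi\rangle\prod_{j\ne i}dy_j ,
\]
where $\partial_iC_N$ is the face $y_i=y_{i+1}$. Integration by parts produces the boundary term $\langle\psi,(\partial_i-\partial_{i+1})\Phi\rangle$ on this face, with the same measure. Since $\psi=\sigma_i\psi$ there, the second condition in~(\ref{bc}) turns this term into $-c\langle\psi,\Phi\rangle$. All boundary terms cancel, so $H\Sigma^\dagger\Phi=\Sigma^\dagger(-\Delta\Phi)$. On $\Ran\Pi_N$ we have $W^\dagger=\sqrt{N!}\,\Sigma^\dagger$. Thus $WHW^\dagger$ agrees with $-\Delta$ on a core of the latter. Both operators are self-adjoint, and~(\ref{intertwine}) follows.

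The Bethe transform is the isometry
\begin{equation}\label{B}
\mathcal B=\mathcal F^{\otimes N}W,\qquad \mathcal BH=(k_1^2+\dots+k_N^2)\,\mathcal B .
\end{equation}
A function in its range is determined by its values in the sector $k_1>\dots>k_N$. Its values in the other sectors are obtained by applying products of $\mathcal R$-matrices. If the inverse Fourier integral is folded into this one sector, its kernel becomes Yang's sum of $N!$ plane waves.

\section{Iterative construction of the transform}\label{sec:iter}

The projector $\Pi_N$ is an average of unitary operators with short circuits. However, applied to $\Sigma\Psi$ it succeeds with probability exactly $1/N!$. In this section we split it into steps that succeed with probabilities $1/2,1/3,\dots,1/N$.

\subsection{$\Lambda$ operators}

Put
\begin{equation}
F_m=\sqrt{m!}\,\Pi_mP,\qquad Q_m=F_mF_m^\dagger .
\end{equation}
Since $P=P_mP$, Eq.~(\ref{planch}) gives $F_m^\dagger F_m=P$. Hence $Q_m$ is the orthogonal projector onto $\Ran F_m$. The operator $F_m$ transforms the $m$ leftmost particles and leaves the others alone. We have $F_1=Q_1=P$ and $W=F_N\Sigma$.

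The identity $\Pi_{m+1}\Pi_m=\Pi_{m+1}$ gives $F_{m+1}=\sqrt{m+1}\,\Pi_{m+1}F_m$. Therefore the operator
\begin{equation}\label{Lambda}
\Lambda_{m+1}=F_{m+1}F_m^\dagger=\sqrt{m+1}\;\Pi_{m+1}Q_m
\end{equation}
maps $\Ran Q_m$ unitarily onto $\Ran Q_{m+1}$, and
\begin{equation}\label{product}
W=\Lambda_N\Lambda_{N-1}\cdots\Lambda_2\,\Sigma .
\end{equation}

\subsection{Projectors $Q_m$}

It remains to express $Q_m$ without using $F_m$. For $1\le m<N$, let $\Theta_m$ be multiplication by the indicator function of the set $y_m<y_{m+1}<\dots<y_N$, so that $P=P_m\Theta_m$. Consider the positive contraction
\begin{equation}
A_m=\Pi_m\Theta_m\Pi_m .
\end{equation}
It satisfies
\begin{equation}\label{gap}
A_mQ_m=Q_m,\qquad \Pi_m-A_m\ \ge\ \frac1m\,(\Pi_m-Q_m).
\end{equation}
In other words, $\Ran Q_m$ is the eigenspace of $A_m$ with eigenvalue $1$, and the rest of the spectrum lies in $[0,1-1/m]$. The gap does not depend on $c$.

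To prove the first relation, take $w\in S_m$ and $y\in C_N$, and let $y'=wy+v$ with $v$ as in~(\ref{rhow}). Then $y'_j=y_j$ for $j>m$. By the last inequality in~(\ref{signs}),
\[
y'_m\le(wy)_m\le y_m<y_{m+1}.
\]
Thus the translations may carry some of the first $m$ coordinates beyond $y_{m+1}$, but never the $m$-th one. It follows that $\Theta_m\rho(w)P=\rho(w)P$. Summing over $w$ gives $\Theta_mF_m=F_m$, and hence $A_mQ_m=Q_m$.

For the inequality, put $\overline\Theta=1-\Theta_m$. By~(\ref{wander}), the projectors $\rho(w)P_m\rho(w)^{-1}$ with $w\in S_{m-1}$ are mutually orthogonal, so their sum is a projector. The operator $\overline\Theta$ involves only $y_m,\dots,y_N$. It therefore commutes with $\rho(S_{m-1})$ as well as with $P_m$, and we obtain
\[
\overline\Theta\ \ge\ \sum_{w\in S_{m-1}}\rho(w)\,P_m\overline\Theta\,\rho(w)^{-1}
=\sum_{w\in S_{m-1}}\rho(w)\,(P_m-P)\,\rho(w)^{-1}.
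\]
Multiply by $\Pi_m$ on both sides and use $\Pi_m\rho(w)=\Pi_m$. The result is
\[
\Pi_m-A_m\ \ge\ (m-1)!\;\Pi_m(P_m-P)\Pi_m=\frac1m\,(\Pi_m-Q_m),
\]
where the last step uses the second relation in~(\ref{planch}) and the definition of $Q_m$. This proves~(\ref{gap}).

The operator $A_m$ is self-adjoint, so it commutes with $Q_m$, and $0\le A_m-Q_m\le1-1/m$. Consequently, for every $r\ge1$,
\begin{equation}\label{power}
\|A_m^{\,r}-Q_m\|\le e^{-r/m}.
\end{equation}

\section{Quantum circuits}\label{sec:circuit}

We first build circuits that act on $N$ continuous variables together with finitely many qubits. The labels $a_j$ are stored in qubits. The following gates are allowed, where $y_i$ stands for the current content of the $i$-th continuous register:
\begin{enumerate}
\item[(i)] one- and two-qubit gates;
\item[(ii)] $\mathcal F^{\pm1}$ in one variable;
\item[(iii)] the interchange of two variables, controlled by a qubit;
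\item[(iv)] the flip of a qubit on the set $y_i>y_j$;
\item[(v)] multiplication by $\exp\big(\pm2i\arctan(2\pi(y_i-y_j)/c)\big)$, controlled by a qubit;
\item[(vi)] multiplication by $\exp(-4\pi^2it\,y_j^2)$.
\end{enumerate}
We call (ii)--(vi) continuous gates and count only these. The number of gates of type (i) is polynomial in each construction below.

\subsection{Elementary blocks}

The map $\Sigma$ is realized as follows. Prepare the labels $\ket{1\ldots N}$ and run a bubble sort network on the coordinates, moving the labels along with them. Each comparison is recorded in a new qubit. For distinct coordinates this record is a function of the final order of the labels, so it can be erased by a reversible classical computation. The cost is $O(N^2)$ continuous gates.

A controlled $\rho_i$ needs $O(1)$ continuous gates. According to~(\ref{R}) and~(\ref{rho}), we Fourier transform two variables, interchange them, apply $\mathcal R_i$ and transform back. To apply $\mathcal R_i$ we write the eigenvalue of $\sigma_i$ into a qubit by a swap test, use a gate (v), undo the test and include the overall sign.

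We say that a unitary $U$ encodes an operator $B$ if $\bra0U\ket0=B$, where $\ket0$ is the initial state of a set of ancillas. A product of encoded operators is encoded by using separate ancillas for each factor.

The projector $\Theta_m$ is encoded by $N-m$ gates (iv). To encode $\Pi_m$, note that each $w\in S_m$ has a unique factorization
\[
w=g_mg_{m-1}\cdots g_2,\qquad g_l=s_{l-j_l}\cdots s_{l-2}s_{l-1},\qquad 0\le j_l\le l-1,
\]
where $g_l=1$ if $j_l=0$. Write each $j_l$ in unary, so that each qubit controls one $\rho_i$. Prepare the uniform superposition of all $(j_2,\dots,j_m)$, apply these controlled operators, and undo the preparation. This encodes $\Pi_m$ with $O(m^2)$ continuous gates.

\subsection{Circuit for $\Lambda_{m+1}$}

Let $\nu$ be the smallest odd integer with $\nu\ge\frac\pi2\sqrt{m+1}$, and let $\theta=\pi/(2\nu)$. Then $3\le\nu\le4\sqrt N$ and $\gamma=\sqrt{m+1}\,\sin\theta\le1$. Let $U$ encode
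\begin{equation}
B=\gamma\,\Pi_{m+1}A_m^{\,r}.
\end{equation}
The factor $\gamma$ comes from a rotation of one more ancilla, and $U$ contains $O(rN^2)$ continuous gates. Take a unit vector $\xi\in\Ran Q_m$ and put $\zeta=\Lambda_{m+1}\xi$. Equations~(\ref{Lambda}), (\ref{gap}) and~(\ref{power}) give
\begin{equation}\label{pair}
B\xi=\sin\theta\;\zeta,\qquad\|B^\dagger\zeta-\sin\theta\;\xi\|\le\delta,\qquad\delta=e^{-r/N}.
\end{equation}
For the second relation we used $\|B^\dagger-\sin\theta\,\Lambda_{m+1}^\dagger\|\le\delta$.

Let $Z=2\ket0\bra0-1$ be the reflection of the ancillas and $\mathcal G=-UZU^\dagger Z$. It follows from~(\ref{pair}) that
\begin{equation}\label{amplify}
\big\|\mathcal G^{(\nu-1)/2}\,U\,(\xi\otimes\ket0)-\zeta\otimes\ket0\big\|\le2\nu\delta .
\end{equation}
This is checked in Appendix~\ref{app:amp}. The circuit in~(\ref{amplify}) does not depend on $\xi$, so it implements $\Lambda_{m+1}$ on the whole of $\Ran Q_m$.

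\subsection{Time evolution}

Choose $r=\lceil N\ln(32N^{3/2}/\varepsilon)\rceil$ and compose the circuits according to~(\ref{product}). All stages are unitary, so their errors add. We obtain a circuit $\mathcal W$ with
\begin{equation}\label{Wcirc}
\|\mathcal W(\Psi\otimes\ket0)-W\Psi\otimes\ket0\|\le8N^{3/2}e^{-r/N}\|\Psi\|\le\frac\varepsilon4\|\Psi\|
\end{equation}
for all $\Psi\in L^2(\mathbb R^N)$. Appending $N$ Fourier transforms gives a circuit for $\mathcal B$.

The free evolution $e^{it\Delta}$ consists of $2N$ gates (ii) and $N$ gates (vi). By~(\ref{intertwine}) it sends $W\Psi$ to $We^{-itH}\Psi$. Applying~(\ref{Wcirc}) to both $\Psi$ and $e^{-itH}\Psi$, we find
\begin{equation}
\|\mathcal W^\dagger e^{it\Delta}\,\mathcal W(\Psi\otimes\ket0)-e^{-itH}\Psi\otimes\ket0\|\le\frac\varepsilon2\|\Psi\|.
\end{equation}
The number of continuous gates in either circuit is
\begin{equation}\label{count}
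M=O\big(N^{9/2}\log(N/\varepsilon)\big),
\end{equation}
independently of $t$ and $c$.

Finally, we replace each continuous variable by a register of $2n$ qubits. Gate (ii) becomes the quantum Fourier transform of order $4^n$. Gates (iii)--(vi) are evaluated at the grid points by reversible arithmetic, with the phases computed to accuracy $2^{-n}$. Each of them costs a number of qubit gates polynomial in $n$ and $b$. We prove in Appendix~\ref{app:grid} that, for an input $E_{n_0}\phi$ and $n\ge n_0$ divisible by $4$, this replacement changes the output by at most
\begin{equation}\label{griderror}
C\,(M+N)\,D^{M}\,2^{\,n_0-n/32}\,\|\phi\|,\qquad D=C\,(1+|t|+1/c),
\end{equation}
where $C$ is an absolute constant. This is below $\frac\varepsilon4\|\phi\|$ for some
\[
n=O\big(n_0+M\log D+\log(N/\varepsilon)\big),
\]
which is polynomial in $N$, $n_0$ and $b$. The remaining $\varepsilon/4$ is spent on rounding the angles of the qubit gates. All steps are explicit, so the circuit can be written down in polynomial time. The Theorem is proved.

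\section{Summary}\label{sec:summary}

We have shown that the repulsive contact gas on a line is diagonalized by a quantum circuit of polynomial size and can be exponentially fast-forwarded. This includes the Lieb--Liniger gas, the Gaudin--Yang gas with any number of components, and Bose--Fermi mixtures with equal masses and couplings. Measuring the registers after the circuit for $\mathcal B$ samples all $N$ rapidities of an arbitrary input state with exponentially fine resolution. The spin sector never has to be diagonalized, because it enters only through the unitary $\mathcal R$-matrices.

The construction rests on two consequences of the one-sided translations in~(\ref{rhox}). Different terms of the Bethe sum are orthogonal. Moreover, comparing just one of the $m$ transformed coordinates with the untransformed ones is enough to recognize the range of the partial transform, with a gap of $1/m$.

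We made no attempt to reduce the degree of the polynomial, and the estimate~(\ref{griderror}) is crude. The proof does not cover attractive coupling or the Hubbard chain, where bound states destroy the relation~(\ref{wander}). Nor does it cover the gas on a ring, where $S_N$ is replaced by an infinite group.

\appendix
\section*{Appendices}

\section{Amplitude amplification}\label{app:amp}

We derive~(\ref{amplify}) from~(\ref{pair}). This is the two-dimensional argument of Refs.~\cite{BHMT,BCCKS}, with the error term retained. Put $\mathbf a=U(\xi\otimes\ket0)$ and $\mathbf b=\zeta\otimes\ket0$. Equation~(\ref{pair}) gives
\[
Z\mathbf b=\mathbf b,\qquad Z\mathbf a=2\sin\theta\,\mathbf b-\mathbf a,\qquad
UZU^\dagger\mathbf a=\mathbf a,\qquad UZU^\dagger\mathbf b=2\sin\theta\,\mathbf a-\mathbf b-\mathbf e,
\]
where $\|\mathbf e\|\le2\delta$. Hence $\mathcal G\mathbf b=\mathbf b-2\sin\theta\,\mathbf a+\mathbf e$ and $\mathcal G\mathbf a=\mathbf a+2\sin\theta\,\mathcal G\mathbf b$. The vectors
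\begin{equation}
\mathbf a_j=\frac{\cos((2j+1)\theta)\,\mathbf a+\sin(2j\theta)\,\mathbf b}{\cos\theta}
\end{equation}
therefore satisfy
\begin{equation}
\mathcal G\mathbf a_j=\mathbf a_{j+1}+\frac{\sin((2j+2)\theta)}{\cos\theta}\,\mathbf e .
\end{equation}
We have $\mathbf a_0=\mathbf a$ and $\mathbf a_{(\nu-1)/2}=\mathbf b$. Since $\theta\le\pi/6$, each of the $(\nu-1)/2$ steps contributes an error less than $4\delta$. As $\mathcal G$ is unitary, Eq.~(\ref{amplify}) follows.

\section{Passage to the grid}\label{app:grid}

Here we prove~(\ref{griderror}). The comparisons create discontinuities, so we use a weak measure of smoothness. For a function $\Phi$ on $\mathbb R^N$ with values in the space of the qubits, put
\begin{align}
\omega(\delta)&=\max_j\,\sup_{|a|\le\delta}\max\Big\{\|(T_{ae_j}-1)\Phi\|,\ \|(e^{2\pi iay_j}-1)\Phi\|\Big\},\notag\\
\|\Phi\|_*&=\|\Phi\|+\sup_{\delta>0}\delta^{-1/4}\omega(\delta).
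\end{align}
Below, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{Three estimates}

Let $\mathbb E_\eta$ denote averaging, in one variable $y_j$, over the cells $[l\eta,(l+1)\eta)$ with $l\in\mathbb Z$. Then, for $i\ne j$,
\begin{equation}\label{three}
\|\Phi-\mathbb E_\eta\Phi\|\le\omega(\eta),\qquad
\|1_{|y_j|\ge X}\,\Phi\|\le\omega(1/X),\qquad
\|1_{|y_i-y_j|\le\delta}\,\Phi\|\le C\delta^{1/4}\|\Phi\|_* .
\end{equation}
For the first bound, write the variance on each cell as a double integral. This gives
\[
\|\Phi-\mathbb E_\eta\Phi\|^2\le\frac1{2\eta}\int_{-\eta}^\eta\|(T_{ae_j}-1)\Phi\|^2\,da .
\]
For the second, note that the mean of $|e^{2\pi iay}-1|^2$ over $a\in[0,1/X]$ is at least $2-1/\pi$ when $|y|\ge X$.

For the third we may assume that $2^{-L}\le\delta<2^{1-L}$ with an integer $L\ge1$. A function that is constant in $y_j$ on cells of length $\eta$ has at most a fraction $(2\delta/\eta)^{1/2}$ of its norm in the slab $|y_i-y_j|\le\delta$. Apply this to all terms but the last in
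\[
\Phi=\mathbb E_1\Phi+\sum_{l=1}^L(\mathbb E_{2^{-l}}-\mathbb E_{2^{1-l}})\Phi+(1-\mathbb E_{2^{-L}})\Phi .
\]
The $l$-th term of the sum has norm at most $\omega(2^{1-l})$. Thus the norm in the slab is at most
\[
\Big((2\delta)^{1/2}+\sum_{l=1}^L(2^{l+1}\delta)^{1/2}\,2^{(1-l)/4}+2^{-L/4}\Big)\|\Phi\|_*\le C\delta^{1/4}\|\Phi\|_* .
\]

\subsection{Growth of the norm}

Gates (i) preserve $\|\cdot\|_*$. Every continuous gate $G$ satisfies
\begin{equation}\label{growth}
\|G\Phi\|_*\le D\,\|\Phi\|_* .
\end{equation}
Indeed, gate (ii) interchanges translations and modulations, and gate (iii) multiplies $\omega$ by at most $\sqrt2$. Gates (iv)--(vi) commute with modulations, so only a translation $T=T_{ae_j}$ has to be considered.

For gate (iv), $T^{-1}GT-G$ is a multiplication operator of norm at most $2$ supported in a slab of half-width $|a|$, and we use~(\ref{three}). For gate (v), $\|T^{-1}GT-G\|\le\min(2,4\pi|a|/c)$. For gate (vi) in the variable $y_j$ we have $G^{-1}TG=e^{2i\kappa ay_j-i\kappa a^2}\,T$ with $\kappa=4\pi^2t$, so that
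\[
\|(T-1)G\Phi\|\le\omega(|a|)+\omega(|\kappa a|/\pi)+\min(2,|\kappa|a^2)\|\Phi\|.
\]
Each of these bounds implies~(\ref{growth}).

\subsection{Error of one gate}

Write $E=E_n$ and $h=2^{-n}$, and let $G^\flat$ be the grid version of $G$. We claim that
\begin{equation}\label{onegate}
\|E^\dagger G\Phi-G^\flat E^\dagger\Phi\|\le D\,h^{1/32}\|\Phi\|_* .
\end{equation}
For gates (i) and (iii) the left-hand side vanishes.

For gates (iv)--(vi) we have $G^\flat E^\dagger=E^\dagger\widetilde G$, where $\widetilde G$ is obtained from $G$ by rounding the variables down to $h\mathbb Z$ and the phase to accuracy $h$. In case (iv), $G-\widetilde G$ is supported on $|y_i-y_j|\le h$, and~(\ref{three}) applies. In case (v) its norm is $O((1+1/c)h)$. In case (vi) it is $O((1+|t|)h^{1/2})$ on the set $|y_j|<h^{-1/2}$, while the norm of $\Phi$ outside this set is at most $h^{1/8}\|\Phi\|_*$.

For gate (ii) it suffices to consider one variable, with the others included in the coefficients. The grid version of $\mathcal F$ has the matrix elements $\bra p\mathcal F^\flat\ket x=he^{-2\pi ipx}$. Let $X=h^{-1/4}$, and let $J$ be the projector onto the grid points in $[-X,X)$. For such points
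\[
\big|\bra pE^\dagger\mathcal FE\ket x-\bra p\mathcal F^\flat\ket x\big|\le4\pi Xh^2 .
\]
There are $2X/h$ of them, so $\|J(E^\dagger\mathcal FE-\mathcal F^\flat)J\|\le8\pi h^{1/2}$. Put $\eta=h^{1/16}\|\Phi\|_*$ and $\varphi=JE^\dagger\Phi$. By~(\ref{three}), the projector $EJE^\dagger$ changes each of $\Phi$ and $\mathcal F\Phi$ by at most $2\eta$. Hence
\[
E^\dagger\Phi=\varphi+O(\eta),\qquad E^\dagger\mathcal F\Phi=J\mathcal F^\flat\varphi+O(\eta),\qquad
\|J\mathcal F^\flat\varphi\|\ge\|\Phi\|-O(\eta).
\]
Since $\|\mathcal F^\flat\varphi\|\le\|\Phi\|$, the last inequality gives $\|(1-J)\mathcal F^\flat\varphi\|^2=O(\eta\|\Phi\|)$. This proves~(\ref{onegate}) for $\mathcal F$. The proof for $\mathcal F^{-1}$ is identical.

\subsection{Total error}

Let $\|\phi\|=1$. The input $\Phi_0=E_{n_0}\phi\otimes\ket0$ is a step function with mesh $2^{-n_0}$, supported in $|y_j|\le2^{n_0-1}$. A translation by $a$ changes it by at most $2(2^{n_0}|a|)^{1/2}$, a modulation changes it by at most $\pi2^{n_0}|a|$, and neither change exceeds $2$. Therefore $\|\Phi_0\|_*\le C2^{n_0}$.

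Now apply~(\ref{onegate}) to the successive states of the continuous circuit, whose norms are controlled by~(\ref{growth}). The grid gates are unitary, so the errors add. If $\Phi_{\rm out}$ is the output of the continuous circuit, the output of the grid circuit differs from $E^\dagger\Phi_{\rm out}$ by at most $MD^Mh^{1/32}\|\Phi_0\|_*$. Finally, the first two bounds in~(\ref{three}), used in each variable, give
\[
\|\Phi_{\rm out}-EE^\dagger\Phi_{\rm out}\|\le3Nh^{1/4}D^M\|\Phi_0\|_* .
\]
The sum of these two errors is bounded by~(\ref{griderror}).

\end{document}
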